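# A short proof of the linear structure on Calabi–Yau moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ran proved that a splitting of the Hodge filtration of a Calabi–Yau manifold $X$ identifies its formal moduli space canonically with the formal neighbourhood of $0$ in $H^1(X,\Theta_X)$. We give a short elementary proof. We construct a decomposable $n$-form with a prescribed linear projection, and observe that it is automatically closed. This form gives the universal deformation and its linear coordinates at once. Smoothness of the moduli space is a consequence of the proof, and no obstruction class appears.

## 1. The theorem

Let $X$ be a compact connected Kähler manifold of dimension $n$, with a nowhere vanishing holomorphic $n$-form $\Phi$ and with $H^0(X,\Theta_X)=0$. Put $T=H^1(X,\Theta_X)$ and $H=H^n(X,\mathbb C)$. Let $v_1,\dots,v_N$ be a basis of $T$, and write
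$$S=\mathbb C[[T^*]]=\mathbb C[[t_1,\dots,t_N]],\qquad \mathfrak m=(t_1,\dots,t_N).$$

**Deformations.** A deformation of $X$ over $S$ is a sheaf $\mathcal O$ of $S$-algebras on $X$, with an identification $\mathcal O/\mathfrak m\mathcal O=\mathcal O_X$, that is locally isomorphic to $\mathcal O_X[[t]]$ compatibly with this identification.

Let $\mathcal M=\operatorname{Spf}R$ be the base of the universal formal deformation. Thus $R$ is a complete Noetherian local ring, morphisms $\operatorname{Spf}S\to\mathcal M$ classify deformations over $S$, and the Kodaira–Spencer class identifies the tangent space of $\mathcal M$ with $T$. Such an $\mathcal M$ exists for every compact complex manifold without nonzero holomorphic vector fields [Ku, S]. We assume nothing else about it.

The relative holomorphic de Rham complex of a deformation resolves the constant sheaf $S$, by the Poincaré lemma. Hence a relative holomorphic $n$-form $\omega$ has a class $[\omega]\in H^n(X,S)=H[[t]]$.

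**Hodge theory.** Let $E^k$ and $E^{p,q}$ be the spaces of smooth complex forms on $X$, and put
$$K^n=E^{n,0}\oplus E^{n-1,1},\qquad K^{n+1}=E^{n,1}\oplus E^{n-1,2}.$$
The first two steps of the Hodge filtration of $H$ are the line $F^n=\mathbb C[\Phi]$ and the space $F^{n-1}$ of classes of closed forms in $K^n$. We use two standard facts. Both are part of the $E_1$-degeneration of the Hodge–de Rham spectral sequence, and hold on every compact Kähler manifold [V, Chapters 6–8].

- **(H1)** An exact form in $K^{n+1}$ is $d$ of a form in $K^n$.
- **(H2)** Taking the $(n-1,1)$-component induces an isomorphism $F^{n-1}/F^n\cong H^1(X,\Omega_X^{n-1})$.

Now fix a **splitting**, that is, subspaces $H^{p,q}\subset H$ with $F^p=\bigoplus_{j\ge p}H^{j,n-j}$ for all $p$. No reality condition is imposed. Put $W=\bigoplus_{p\le n-2}H^{p,n-p}$, so that
$$H=\mathbb C[\Phi]\oplus H^{n-1,1}\oplus W=F^{n-1}\oplus W.$$
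Contraction with $\Phi$ and (H2) give an isomorphism
$$T\cong H^1(X,\Omega_X^{n-1})\cong H^{n-1,1},\qquad v\mapsto v\lrcorner\Phi .$$

**Theorem.** *There is exactly one morphism $c:\operatorname{Spf}\mathbb C[[T^*]]\to\mathcal M$ whose associated deformation carries a relative holomorphic $n$-form $\omega$ with*
$$[\omega]\equiv[\Phi]+\sum_a t_a\,(v_a\lrcorner\Phi)\pmod{W[[t]]}.\tag{$*$}$$
*This morphism is an isomorphism, and its differential is the identity of $T$.*

The condition on $c$ does not depend on the basis of $T$. It does not depend on $\Phi$ either, since $\Phi$ and $\omega$ can be rescaled together. So $c$ depends only on $(X,\{H^{p,q}\})$, and by uniqueness it is natural for isomorphisms of split Calabi–Yau manifolds. This is Theorem 1 of [R2], with the word "canonical" made precise by $(*)$.

## 2. Earlier proofs, and what is new

Ran's proof uses Jacobi complexes on symmetric products of $X$, their description of higher-order deformations, and the Gauss–Manin connection.

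The shortest earlier route I know has two stages.

1. Prove that $\mathcal M$ is smooth. This is the Bogomolov–Tian–Todorov theorem [B, Ti, To].
2. Extend $\Phi$ over $\mathcal M$, normalize it, and apply Griffiths' formula for the derivative of its periods [Gr] to see that they give coordinates.

The coordinates $(*)$ are therefore classical; see [M], [Ko, Theorem 1.1] and [KKP, §4.3]. The difficulty lies in the first stage, for which the main proofs are these.

- Tian and Todorov solve the Maurer–Cartan equation order by order, using a bracket identity and the $\partial\bar\partial$-lemma.
- Ran, Kawamata and Fantechi–Manetti [R1, Ka, FM] use the $T^1$-lifting theorem, together with Deligne's theorem [D] that Hodge cohomology is free over an Artinian base.
- Goldman–Millson, Katzarkov–Kontsevich–Pantev and Iacono–Manetti [GM, KKP, IM] show that the controlling differential graded Lie algebra is homotopy abelian.
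- Goto [Go], following Hitchin's work in dimension three [H], deforms $\Phi$ as a closed decomposable form. He computes an obstruction class at each order, through commutators and generalized Nijenhuis tensors, and kills it using (H1). This is the closest precedent.

**What is new is the proof**, specifically Steps 1 and 2 below. We never solve the integrability equation $d\omega=0$. We solve instead an equation $r(\omega)=\Phi+\gamma$, where $r$ is a linear projection adapted to the splitting. Its linearization is the identity, so it always has a solution. One use of the Leibniz rule then shows that the solution is closed, and the same equation gives its periods.

Both stages thus become a single argument. It needs no Lie bracket, obstruction theory, base-change theorem, Gauss–Manin connection or derivative of the period map. Its inputs are the facts in §1 and the local Poincaré and Dolbeault lemmas. Steps 3–5 are routine translations into the language of $\mathcal M$, and are included in full.

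The use of decomposable forms and of the spaces $K^n,K^{n+1}$ comes from [H, Go]. Solving a projected equation first is Kuranishi's device [Ku]. Complements to subcomplexes are used in an $L_\infty$ setting in [IM].

## 3. Proof

The *leading term* of a nonzero power series in $t$ is its nonzero homogeneous part of lowest degree. Linear operators and linear conditions on forms are applied to power series coefficientwise. In particular, $d$ differentiates only along $X$.

### Step 1. A complement to $K^n$

**Lemma.** *There is a decomposition of vector spaces $E^n=K^n\oplus L$ such that every $\lambda\in L$ with $d\lambda\in K^{n+1}$ is closed and has its class in $W$.*

*Proof.* Let $Z$ be the space of closed $n$-forms with class in $W$. Since $H=F^{n-1}\oplus W$, every closed $n$-form lies in $K^n+Z$. Choose $Z_0\subset Z$ with $K^n+Z=K^n\oplus Z_0$, and enlarge $Z_0$ to a complement $L$ of $K^n$ in $E^n$.

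Suppose $\lambda\in L$ and $d\lambda\in K^{n+1}$. By (H1), $\lambda$ differs from a closed form by an element of $K^n$. Hence $\lambda\in L\cap(K^n\oplus Z_0)=Z_0$. ∎

Let $r:E^n\to K^n$ be the projection along $L$.

### Step 2. A closed decomposable form with the required class

Every $\alpha\in K^n$ is uniquely of the form
$$\alpha=f\Phi+\varphi\lrcorner\Phi,$$
where $f$ is a smooth function and $\varphi=\sum_i\varphi^i\otimes\partial/\partial z_i$ is a $\Theta_X$-valued $(0,1)$-form. In a chart where $\Phi=\rho\,dz_1\wedge\dots\wedge dz_n$, put
$$\theta_i=dz_i+\varphi^i,\qquad \omega(\alpha)=(1+f)\,\rho\;\theta_1\wedge\dots\wedge\theta_n .$$
This is a global form: it equals $(1+f)\bigwedge^n(1+\varphi)(\Phi)$, where $\varphi$ is viewed as a bundle map from $(1,0)$-forms to $(0,1)$-forms. Expanding the product gives
$$\omega(\alpha)=\Phi+\alpha+Q(\alpha),$$
where $Q$ is a polynomial map whose terms all have degree at least $2$.

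Choose closed forms $\gamma_a\in K^n$ representing $v_a\lrcorner\Phi\in H^{n-1,1}$, and put $\gamma=\sum_a t_a\gamma_a$. Define $\alpha\in K^n[[t]]$, without constant term, by
$$\alpha=\gamma-rQ(\alpha).\tag{1}$$
This is a recursion, because the degree $k$ part of $Q(\alpha)$ involves only the parts of $\alpha$ of degree less than $k$. Put $\omega=\omega(\alpha)$. Equation (1) says that $r(\omega)=\Phi+\gamma$, that is,
$$\omega=\Phi+\gamma+\lambda,\qquad\lambda\in L[[t]].$$

*The form $\omega$ is closed.* Differentiating $\theta_j\wedge\omega=0$ gives $\theta_j\wedge d\omega=d\theta_j\wedge\omega$. Therefore
$$\theta_i\wedge\theta_j\wedge d\omega=0\qquad\text{for all }i,j.$$
Suppose that $d\omega=d\lambda$ is nonzero, with leading term $d\lambda_k$. Since $\theta_i\equiv dz_i \pmod{\mathfrak m}$, we get
$$dz_i\wedge dz_j\wedge d\lambda_k=0\qquad\text{for all }i,j.$$
So every monomial of $d\lambda_k$ omits at most one of $dz_1,\dots,dz_n$. In other words, $d\lambda_k$ lies in $K^{n+1}$. The Lemma gives $d\lambda_k=0$, a contradiction.

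Thus $d\omega=d\lambda=0$. By the Lemma again, $[\lambda]\in W[[t]]$. So the de Rham class of $\omega$ satisfies $(*)$.

### Step 3. The deformation defined by $\omega$

Define a sheaf of $S$-algebras by
$$\mathcal O(U)=\{h\in C^\infty(U)[[t]]:\ dh\wedge\omega=0\}.$$

*Coordinates.* Let $U$ be a coordinate polydisc and start with $w=z_i$. The series $dw\wedge\omega$ has no constant term. If it is nonzero, let $\eta$ be its leading term, of degree $k\ge1$. Then $\eta$ is closed, because $\omega$ is closed. Also $dz_j\wedge\eta=0$ for all $j$, because $\theta_j\wedge\omega=0$.

So $\eta$ is a closed $(n,1)$-form. The Dolbeault lemma gives $\eta=du\wedge\Phi$ on $U$, with $u$ smooth and homogeneous of degree $k$ in $t$. Replacing $w$ by $w-u$ raises the order of $dw\wedge\omega$. In the $\mathfrak m$-adic limit we obtain $w_i\in\mathcal O(U)$ with $w_i\equiv z_i\pmod{\mathfrak m}$.

*Local triviality.* Taylor expansion in $w-z$ defines a homomorphism of sheaves of $S$-algebras
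$$\mathcal O_U[[t]]\longrightarrow\mathcal O|_U,\qquad g(z,t)\longmapsto g(w,t).\tag{2}$$
It lands in $\mathcal O$ by the chain rule. It preserves leading terms, so it is injective. The leading term $h_k$ of a section $h$ of $\mathcal O$ satisfies $dh_k\wedge\Phi=0$, so it is holomorphic. Subtracting $h_k(w,t)$ from $h$ and repeating proves surjectivity. Hence $\mathcal O$ is a deformation of $X$.

*The relative form.* The forms $dw_i,d\bar z_j$ are a basis of the $1$-forms over $C^\infty(U)[[t]]$, since they are one modulo $\mathfrak m$. As $dw_i\wedge\omega=0$ for all $i$, we have
$$\omega=h\,dw_1\wedge\dots\wedge dw_n$$
with $h$ a unit. Then $dh\wedge\omega=h\,d\omega=0$, so $h\in\mathcal O(U)$. Thus $\omega$ is a nowhere vanishing relative holomorphic $n$-form.

The relative holomorphic de Rham complex of $\mathcal O$ is a subcomplex of the complex of power series of smooth forms. Both resolve $S$, and the inclusion is the identity on $S$. So the class $[\omega]$ of §1 is the de Rham class computed in Step 2. The morphism $c:\operatorname{Spf}S\to\mathcal M$ classifying $\mathcal O$ therefore satisfies $(*)$.

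### Step 4. The morphism $c$ is an isomorphism

By (1), the linear part of $\alpha$ is $\gamma$. So the linear part of $\varphi$ is $\sum_a t_a\varphi_a$, where $\varphi_a$ is a Dolbeault representative of $v_a$.

Let $u_i$ be the linear part of $w_i$, and put $u_U=\sum_i u_i\,\partial/\partial z_i$. The linear part of the identity $(dw_i-\theta_i)\wedge\omega=0$ gives
$$\bar\partial u_U=\sum_a t_a\varphi_a .$$
Modulo $\mathfrak m^2$, the trivialization (2) is $g\mapsto g+u_U(g)$. The Kodaira–Spencer cocycle therefore consists of the differences of the $u_U$ on overlaps. Under the Čech–Dolbeault isomorphism its class is $\sum_a t_av_a$. So the differential of $c$ is the identity.

Consequently there are generators $x_1,\dots,x_N$ of the maximal ideal of $R$ with $c^*x_a\equiv t_a\pmod{\mathfrak m^2}$. The homomorphism $\sigma:S\to R$ given by $t_a\mapsto x_a$ is surjective, since $R$ is complete. The composite $c^*\sigma$ is an automorphism of $S$, since its linear part is the identity. Hence $\sigma$ is also injective, and $\sigma$ and $c^*$ are isomorphisms.

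### Step 5. Uniqueness

Suppose that $c'$ and $\omega'$ also satisfy $(*)$. By Step 4, $c'=c\circ s$ for a substitution $t_a\mapsto s_a(t)\in\mathfrak m$. The form $s^*\omega$ is nowhere vanishing, so $\omega'=h\,s^*\omega$ for a global function $h$ on the deformation associated with $c'$.

The leading term of such a function is independent of the local trivialization. It is thus holomorphic on $X$, and so constant along $X$. Subtracting it and repeating shows that $h\in S$. Therefore
$$[\Phi]+\sum_a t_a\,(v_a\lrcorner\Phi)\equiv h\Big([\Phi]+\sum_a s_a(t)\,(v_a\lrcorner\Phi)\Big)\pmod{W[[t]]}.$$
The components in $\mathbb C[\Phi]$ give $h=1$. The components in $H^{n-1,1}$ then give $s_a(t)=t_a$. Hence $c'=c$, and the Theorem is proved. ∎

## 4. Remarks

1. Step 4 shows that $R$ is a power series ring, so the Bogomolov–Tian–Todorov theorem for $X$ has been proved along the way.

2. The choices of $L$ and of the $\gamma_a$ affect the differential form $\omega$ but, by Step 5, not $c$. The splitting enters only through $H^{n-1,1}$ and $W$.

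3. For a K3 surface with its usual Hodge decomposition, $W=\mathbb C[\bar\Phi]$. The identity $\omega\wedge\omega=0$ then determines the remaining component of the class:
$$[\omega]=[\Phi]+[\gamma]-\frac{\int_X\gamma\wedge\gamma}{2\int_X\Phi\wedge\bar\Phi}\,[\bar\Phi].$$
So $c^{-1}$ is stereographic projection of the period quadric from the point $[\bar\Phi]$.
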